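\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\title{Triple systems in which every large clique has three colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Conlon, Fox and R\"odl asked whether, for some fixed $q$, the triples of a set of size double exponential in $n$ can be $q$-colored so that every $n$ points span at least three colors. Mubayi and Suk found such colorings on $2^{n^{2+cq}}$ points for $q\ge 9$. We construct them on $2^{n^{2+cq^2/\log q}}$ points for every $q\ge 6$ and all large $n$. We also show that the new exponent is optimal, up to a factor $O(\log^2 q)$, for a class of colorings that contains the usual stepping-up constructions. In particular, no coloring in this class has double exponential size. The question itself remains open.
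\end{abstract}

\section{Introduction}

Write $r_k(n;q)$ for the least $N$ such that every $q$-coloring of the $k$-subsets of an $N$-element set contains a monochromatic clique on $n$ points. For triples and two colors, the classical estimates of Erd\H os, Hajnal and Rado \cite{EHR,ER},
\begin{equation}\label{classical}
2^{cn^2}<r_3(n;2)<2^{2^{c'n}},
\end{equation}
are a full exponential apart. With four colors the stepping-up construction of Erd\H os and Hajnal (see \cite{GRS}) closes this gap and shows that $r_3(n;4)$ is double exponential in $n$.

Much less is known if large cliques are required to see more than two colors. Let $f(n;q,t)$ be the largest $N$ for which the triples of an $N$-element set have a $q$-coloring in which every $n$ points span at least $t$ colors. Thus $f(n;q,2)=r_3(n;q)-1$. The next case is the subject of a question from \cite{CFR}.

\begin{problem}[Conlon--Fox--R\"odl]\label{cfr}
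Does $f(n;q,3)$ grow at least as fast as $2^{2^{cn}}$ for some fixed $q$ and some $c>0$?
\end{problem}

A random coloring gives $f(n;q,3)\ge 2^{\Omega(n^2)}$. Mubayi and Suk \cite{MS} improved this to $2^{n^{2+cq}}$ for $q\ge 9$, where $c>0$ is an absolute constant. Dubroff, Gir\~ao, Hurley and Yap \cite{DGHY} later proved tower-type bounds in uniformity at least four, but their method does not apply to triples, where the bound of \cite{MS} is to our knowledge still the best. Our main result raises the exponent from linear to almost quadratic in $q$, and lowers the number of colors needed from nine to six.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that for all integers $q\ge 6$ and $n\ge q^C$,
$$f(n;q,3)\ge 2^{n^{2+cq^2/\log q}}.$$
\end{theorem}

Merging four colors in pairs shows that $f(n;4,3)<r_3(n;2)$, so an exponent larger than $2$ for $q\le 4$ would improve the lower bound in (\ref{classical}). Short of that, only $q=5$ is left undecided.

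We do not settle Problem \ref{cfr}, but we do answer it in the negative for the kind of coloring that has been used so far. For distinct $x,y\in\{0,1\}^M$, let $\delta(x,y)$ be the largest coordinate in which they differ. Any three points can be named $x,y,z$ so that $\delta(x,y)<\delta(x,z)=\delta(y,z)$, and this determines $z$. We call $\chi$ a \emph{stepping-up coloring} if there is a function $g$ such that, with this naming,
$$\chi(x,y,z)=g\bigl(z,\delta(x,z),\delta(x,y)\bigr).$$
The Erd\H os--Hajnal coloring uses a single bit of $z$, while here the dependence on $z$ is arbitrary.

\begin{theorem}\label{limit}
Let $q,n\ge 3$ and $M\ge n^{5q^2\log q}$. Then every stepping-up coloring of the triples of $\{0,1\}^M$ with $q$ colors contains $n$ points that span at most two colors.
\end{theorem}

The coloring that we use for large $q$ is a stepping-up coloring with $M\ge n^{\Omega(q^2/\log q)}$. So within this class the best possible $M$ is $n^{q^{2+o(1)}}$, where $o(1)$ tends to zero as $q\to\infty$ and $n\ge q^C$. Theorem \ref{limit} also applies to any coloring of $\{0,\ldots,D-1\}^M$ whose restriction to $\{0,1\}^M$ is a stepping-up coloring. This includes our coloring with six colors and, once its recursion is unfolded, the coloring of \cite{MS}.

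The proof of Theorem \ref{main} builds on the framework of Mubayi and Suk, who step up over a large alphabet and give separate palettes to the three resulting types of triples. In Section \ref{large} we let two of the palettes record different information, so that their sizes multiply in the exponent. In Section \ref{six} we let two types share one palette. Theorem \ref{limit} is proved in Section \ref{upper}. Logarithms are to base $2$, we write $[m]=\{1,\ldots,m\}$, and we make no attempt to optimize absolute constants.

\section{Forcing three colors with a large palette}\label{large}

The goal of this section is the following bound, which gives Theorem \ref{main} for large $q$.

\begin{theorem}\label{largeq}
For all integers $q\ge 12$ and $n\ge q^{16}$,
$$f(n;q,3)\ge 2^{n^{\lfloor q/12\rfloor^2/(6\log q)}}.$$
\end{theorem}

We begin with a standard first moment estimate.

\begin{lemma}\label{random}
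Let $0<p<1$ and $M\ge 2$, and let $s\ge 1+2\log M/\log(1/p)$ be an integer. Suppose that the pairs of an $M$-element set are marked independently, each with probability at most $p$. Then the probability that some $s$-element subset has all its pairs marked is at most $1/s!$.
\end{lemma}

\begin{proof}
The probability is at most $\binom Ms p^{\binom s2}\le \bigl(Mp^{(s-1)/2}\bigr)^s/s!\le 1/s!$.
\end{proof}

Next we fix some notation that will also be used in later sections. Let $U$ be a finite linearly ordered set, whose elements we call \emph{levels}, and let $V=\{0,\ldots,D-1\}^U$. For distinct $x,y\in V$, let $\delta(x,y)$ be the largest level $i$ with $x(i)\ne y(i)$, and put $x<y$ if $x(i)<y(i)$ at this level. The \emph{levels of a triple} $x<y<z$ are $\delta(x,y)$ and $\delta(y,z)$. The triple is
$$\text{\emph{left} if }\delta(x,y)<\delta(y,z),\qquad \text{\emph{right} if }\delta(x,y)>\delta(y,z),\qquad \text{\emph{flat} if }\delta(x,y)=\delta(y,z).$$
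The points of a flat triple have three distinct digits at its level, so there are no flat triples when $D=2$.

For $B\subset V$ with $|B|\ge 2$, let $\delta(B)$ be the largest level at which the points of $B$ do not all agree. The digit at this level divides $B$ into at least two intervals, the \emph{children} of $B$, which we order from first to last. Starting from a set $A$ and repeatedly passing to children, we obtain a tree $T(A)$ whose leaves are the points of $A$. Its other nodes are called \emph{internal}. The values $\delta(B)$ strictly decrease along every path from the root. For internal nodes $B$ and $B'$ of $T(A)$, we have two properties.

\begin{description}
\item[Property I:] If $B'$ lies in a child of $B$ other than the last, then $A$ contains a left triple with levels $\delta(B)$ and $\delta(B')$.

\item[Property II:] If $B'$ lies in a child of $B$ other than the first, then $A$ contains a right triple with levels $\delta(B)$ and $\delta(B')$.
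\end{description}

\noindent To see these, take two points from different children of $B'$, and add a point from the last, respectively the first, child of $B$.

The main step is the next lemma. The levels will be vectors. A left triple records \emph{where} its two levels first differ, and a right triple records \emph{how} they differ there.

\begin{lemma}\label{product}
Let $a,b\ge 1$, $k\ge 2$ and $2\le m<r_2(k;b)$ be integers, and set $s=\lceil 4a\log m\rceil+1$. If $n>\sum_{j=0}^{2k-1}\binom sj$, then
$$f(n;3a+3b,3)\ge 2^{m^a}.$$
\end{lemma}

\begin{proof}
Let $U=[m]^a$, ordered lexicographically with the first coordinate most significant, and let $V=\{0,1\}^U$. Fix a coloring $\phi:\binom{[m]}2\to[b]$ with no monochromatic $K_k$. For distinct $i,j\in U$, let $\alpha(i,j)\in[a]$ be the first coordinate in which $i$ and $j$ differ, and let $\beta(i,j)\in[b]$ be the color under $\phi$ of their two entries in that coordinate.

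We also fix a coloring $\psi:\binom U2\to[3]$ under which every $s$ levels span all three colors. A uniformly random coloring has this property with probability at least $1-3/s!>0$, by Lemma \ref{random} with $p=2/3$, since $2/\log(3/2)<4$.

Define a coloring $\chi$ of the triples of $V$ as follows. A triple with levels $i$ and $j$ receives
\begin{itemize}
\item the color $(\mathrm{left},\alpha(i,j),\psi(i,j))$ if it is a left triple, and
\item the color $(\mathrm{right},\beta(i,j),\psi(i,j))$ if it is a right triple.
\end{itemize}
This uses at most $3a+3b$ colors. Let $A\subset V$, with $|A|\ge 2$, span at most two colors. We must show that $|A|<n$.

Fix $v\in A$. Let $A=B_1\supset\cdots\supset B_\ell$ be the internal nodes of $T(A)$ that contain $v$, and put $i_t=\delta(B_t)$, so that $i_1>\cdots>i_\ell$. Let $w(v)=w_1\cdots w_\ell$ be the binary word with $w_t=0$ if $v$ lies in the first child of $B_t$, and $w_t=1$ if it lies in the second. By Properties I and II, whenever $t<t'$ the set $A$ contains a triple with levels $i_t$ and $i_{t'}$ that is left if $w_t=0$ and right if $w_t=1$. Hence $\psi$ takes at most two values on the pairs of $\{i_1,\ldots,i_\ell\}$, and so $\ell\le s-1$.

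\begin{claim}\label{turns}
There are at most $k-1$ indices $t$ with $w_{t-1}=0$ and $w_t=1$.
\end{claim}

\begin{proof}
We distinguish two cases.

\medskip
\noindent\emph{Case 1.} Suppose that $A$ has no left triple or no right triple. Then $w_1=\cdots=w_{\ell-1}$, so there is at most one such index.

\medskip
\noindent\emph{Case 2.} Suppose that $A$ has triples of both types. The two palettes are disjoint, so all left triples in $A$ have one color and all right triples have another. Thus there are $\alpha_0\in[a]$ and $\beta_0\in[b]$ such that, for all $t<t'$,
\begin{equation}\label{rules}
\alpha(i_t,i_{t'})=\alpha_0\ \text{ if } w_t=0,\qquad\qquad \beta(i_t,i_{t'})=\beta_0\ \text{ if } w_t=1.
\end{equation}
Let $I$ be the set of indices in the claim. We may assume that $I$ is nonempty, with smallest element $t_0$. Since $w_{t_0-1}=0$, the first rule in (\ref{rules}) shows that all the vectors $i_t$ with $t\ge t_0-1$ agree in their first $\alpha_0-1$ coordinates. Write $e_t$ for the entry of $i_t$ in coordinate $\alpha_0$. As the order is lexicographic, $e_{t_0-1}\ge e_{t_0}\ge\cdots\ge e_\ell$.

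Now take $t<t'$ in $I$. Since $w_{t'-1}=0$, the first rule gives $e_{t'-1}\ne e_{t'}$, and therefore $e_t\ge e_{t'-1}>e_{t'}$. So $i_t$ and $i_{t'}$ first differ in coordinate $\alpha_0$. Since $w_t=1$, the second rule now gives $\phi(e_t,e_{t'})=\beta_0$. Hence the entries $e_t$ with $t\in I$ are distinct and form a monochromatic clique under $\phi$, and so $|I|\le k-1$.
\end{proof}

None of the words $w(v)$, $v\in A$, is a prefix of another. They therefore remain distinct when we append zeros to bring them all to length $s-1$, and this creates no new occurrence of $01$. A word $w$ of length $s-1$ has exactly $j$ occurrences of $01$ if and only if the word $1w0$ changes letter at exactly $2j+1$ of its $s$ gaps. Consequently
$$|A|\le\sum_{j=0}^{k-1}\binom{s}{2j+1}<n.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{largeq}]
Let $h=\lfloor q/12\rfloor$, and let $k$ be the largest even integer not exceeding $\log n/(4\log q)$. Since $n\ge q^{16}$, we have $k\ge 4$ and $k\ge\log n/(6\log q)$. Erd\H os \cite{E} proved that $r_2(k;2)>2^{k/2}$ for $k\ge 3$, and Lefmann's product inequality \cite{L} states that
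$$r_2(k;b_1+b_2)-1\ge(r_2(k;b_1)-1)(r_2(k;b_2)-1).$$
Together they give $r_2(k;2h)>2^{kh/2}$.

We apply Lemma \ref{product} with $a=b=2h$ and $m=2^{kh/2}$. Then $3a+3b\le q$ and $s=4kh^2+1$, and
$$\sum_{j=0}^{2k-1}\binom sj\le\left(\frac{es}{2k}\right)^{2k}\le(6h^2)^{2k}<q^{4k}\le n.$$
Hence $\log f(n;q,3)\ge m^a=2^{kh^2}\ge n^{h^2/(6\log q)}$.
\end{proof}

If one knew that $r_2(k;b)\ge b^{\Omega(bk)}$ for large $k$, the same calculation would remove the factor $\log q$ from Theorem \ref{largeq}. Superexponential growth in $b$ was recently proved for $k=3$ by OpenAI (see \cite{S}), but we know of no bound of this strength for large $k$.

\section{Forcing three colors with six}\label{six}

We now turn to small $q$.

\begin{theorem}\label{sixcolors}
There is an absolute constant $c_0>0$ such that $f(n;6,3)\ge 2^{n^{2+c_0}}$ for all sufficiently large $n$.
\end{theorem}

As in \cite{MS}, three colors are reserved for flat triples. The other three are shared by left and right triples, through two strongly biased colorings of the pairs of levels. The use of an unbalanced graph coloring in a stepping-up argument goes back to Conlon, Fox and Sudakov \cite{CFS}. In this section we set $\kappa=2^{130}$.

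\begin{lemma}\label{biased}
Let $L$ be a positive multiple of $192$ and let $M=2^L$. There are colorings $\lambda,\rho:\binom{[M]}2\to\{1,2,3\}$, which differ on every pair, with the following property. For $\Gamma\subset\{1,2,3\}$, let $u(\Gamma)$ be the largest size of a subset of $[M]$ on whose pairs $\lambda$ takes values only in $\Gamma$, and define $v(\Gamma)$ in the same way for $\rho$. Then
$$\binom{u(\Gamma)+v(\Gamma)}{u(\Gamma)}\le\begin{cases}M^{1/3}&\text{if }|\Gamma|=1,\\ M^{\kappa}&\text{if }|\Gamma|=2.\end{cases}$$
\end{lemma}

\begin{proof}
Let $\varepsilon=2^{-12}$ and $\eta=2^{-128}$. Independently for each pair, let $(\lambda,\rho)$ take the values
$$(2,3),\quad(1,2),\quad(3,1),\quad(1,3)\qquad\text{with probabilities}\qquad\varepsilon,\quad\varepsilon,\quad\eta,\quad1-2\varepsilon-\eta.$$
Then $\lambda$ takes the values $1,2,3$ with probabilities $1-\varepsilon-\eta,\ \varepsilon,\ \eta$, and $\rho$ takes the values $3,2,1$ with these same probabilities. By Lemma \ref{random} and the inequality $\log(1/(1-x))\ge x$, each of the twelve bounds
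$$u(\{2\}),\,v(\{2\})\le L/6,\qquad u(\{3\}),\,v(\{1\})\le L/64,\qquad u(\{1\}),\,v(\{3\})\le 2^{13}L,$$
$$u(\Gamma),\,v(\Gamma)\le 2^{129}L\quad\text{for }|\Gamma|=2$$
fails with probability at most $1/4!$. So there is an outcome in which all of them hold.

For $\Gamma=\{2\}$ the binomial coefficient is at most $2^{L/3}$, and for $|\Gamma|=2$ it is at most $2^{\kappa L}$. For $\Gamma=\{1\}$ and $\Gamma=\{3\}$ it is at most
$$\binom{2^{13}L+L/64}{L/64}\le\bigl(e(2^{19}+1)\bigr)^{L/64}\le 2^{21L/64}\le M^{1/3}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{sixcolors}]
Let $L$ be the largest multiple of $192$ with $2^{\kappa L}<n$, and put
$$M=2^L,\qquad r=\lfloor n/M^{1/3}\rfloor,\qquad D=2^{\lfloor r^2/24\rfloor}.$$
Take $\lambda$ and $\rho$ from Lemma \ref{biased}. Let $\theta$ be a coloring of the triples of $\{0,\ldots,D-1\}$ with colors $4,5,6$ under which every $r$ digits span all three colors. Such a coloring exists for large $r$, because in a random coloring the expected number of $r$-sets that miss a color is at most $3\binom Dr(2/3)^{\binom r3}<1$.

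Let $U=[M]$ and $V=\{0,\ldots,D-1\}^U$. We color the triples of $V$ as follows.
\begin{itemize}
\item A left triple with levels $i,j$ receives $\lambda(i,j)$.
\item A right triple with levels $i,j$ receives $\rho(i,j)$.
\item A flat triple $x<y<z$ with level $i$ receives $\theta(x(i),y(i),z(i))$.
\end{itemize}
Let $A\subset V$, with $|A|\ge 2$, span at most two colors. Points taken from three different children of a node of $T(A)$ form a flat triple, so by the choice of $\theta$ every node has fewer than $r$ children.

Moreover, a child $B'$ of a node $B$ that is neither first nor last must be a leaf. Otherwise Properties I and II would give triples with the two distinct colors $\lambda(\delta(B),\delta(B'))$ and $\rho(\delta(B),\delta(B'))$, and a flat triple in $B$ would supply a third color.

Choose $\Gamma\subset\{1,2,3\}$ containing the colors of all left and right triples in $A$, with $|\Gamma|=1$ if $A$ contains a flat triple and $|\Gamma|=2$ otherwise. Write $u=u(\Gamma)$ and $v=v(\Gamma)$. Each internal node $B$ is determined by the binary word that describes the path to it from the root, with $0$ for a step to a first child and $1$ for a step to a last child. Consider $B$ together with those of its ancestors at which the letter is $0$. By Property I, $\lambda$ takes values in $\Gamma$ on all pairs of their levels. So the word has at most $u-1$ zeros. In the same way, by Property II, it has at most $v-1$ ones. The number of internal nodes is therefore at most
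$$\sum_{i=0}^{u-1}\sum_{j=0}^{v-1}\binom{i+j}{i}=\binom{u+v}{u}-1.$$

\noindent\emph{Case 1.} Suppose that $A$ contains no flat triple. Then $T(A)$ is a binary tree, and $|A|$ is one more than the number of internal nodes. So $|A|\le M^\kappa<n$.

\medskip
\noindent\emph{Case 2.} Suppose that $A$ contains a flat triple. Then there are fewer than $M^{1/3}$ internal nodes, each with fewer than $r$ children. So $|A|<rM^{1/3}\le n$.

\medskip
Thus every $n$ points of $V$ span at least three colors. Since $M\ge 2^{-192}n^{1/\kappa}$, for large $n$ we have
$$\log|V|=M\lfloor r^2/24\rfloor\ge n^2M^{1/3}/25\ge n^{2+1/(4\kappa)}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There is an absolute constant $q_0\ge 12$ such that
$$\frac{\lfloor q/12\rfloor^2}{6\log q}\ge 2+\frac{q^2}{1000\log q}$$
for all $q\ge q_0$, and for these $q$ we use Theorem \ref{largeq}. For $6\le q<q_0$ we use Theorem \ref{sixcolors} and the inequality $f(n;q,3)\ge f(n;6,3)$. It suffices to take $c=\min\{1/1000,\,c_0/q_0^2\}$ and $C\ge 16$ sufficiently large.
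\end{proof}

\section{Finding cliques with two colors}\label{upper}

It remains to prove Theorem \ref{limit}. Set $K=\lceil\binom q2\log n\rceil$, so that $K\ge 3$ and $q^{10K}\le n^{5q^2\log q}$. By setting the highest coordinates to zero, we may assume that $M=q^{10K}$. Fix a stepping-up coloring $\chi$ of $\{0,1\}^M$, given by a function $g$.

A \emph{cube of height} $\ell$ is the set of all points of $\{0,1\}^M$ with prescribed values at the levels above $\ell$. If $\ell\ge1$, the value at level $\ell$ divides it into two \emph{halves}, which are cubes of height $\ell-1$. The \emph{density} of a set $X$ in a cube $Q$ is $|X\cap Q|/|Q|$. The first lemma is a simple form of the known principle that a dense set of leaves of a binary tree branches at most levels (compare \cite{PST}).

\begin{lemma}\label{branch}
Let $s$ be a positive integer, let $X$ have density at least $2^{-s}$ in a cube $Q$ of height $\ell$, and let $I\subset[\ell]$ with $|I|=2s$. Then for some $i\in I$ there is a cube of height $i$ inside $Q$ such that $X$ has density at least $2^{-s-1}$ in both of its halves.
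\end{lemma}

\begin{proof}
Starting from $Q$, pass repeatedly to a half in which $X$ is at least as dense as in the other. The density never decreases. If the conclusion fails, then at each height $i\in I$ the discarded half has less than half the current density, so the density grows by a factor of at least $3/2$. The final density would then be at least $2^{-s}(3/2)^{2s}>1$.
\end{proof}

We define \emph{$k$-trees} recursively. A $0$-tree is a single point. A set $S$ is a $(k+1)$-tree if its two children $S_0$ and $S_1$ are $k$-trees and, for each $e\in\{0,1\}$, all triples with two points in $S_e$ and one point in $S_{1-e}$ have the same color. This color may depend on $e$. Let $\Delta(S)=\{\delta(x,y):x,y\in S,\ x\ne y\}$. A $k$-tree has $|\Delta(S)|<2^k$.

To join two $k$-trees, we need the levels of each to be monochromatic as seen from every point of the other. These two conditions depend on one another. We meet both through a halving argument, similar to the greedy proof that a tournament has a dominating set of logarithmic size. Put
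$$w=\lceil\log q+2^K\log(M+1)\rceil,\qquad\sigma=(2w+1)(w+1)+1,$$
and for $0\le k\le K$ put
$$s_k=(K-k+1)\sigma,\qquad m_k=2s_0(q^k-1).$$

\begin{lemma}\label{trees}
Let $0\le k\le K$. Suppose that $X$ is a subset of a cube of height $\ell$ and has density at least $2^{-s_k}$ in it. Then for every $J\subset[\ell]$ with $|J|\ge m_k$, the set $X$ contains a $k$-tree $S$ with $\Delta(S)\subset J$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Assume the lemma for some $k<K$, and let $X$ and $J$ satisfy its hypotheses for $k+1$. Apply Lemma \ref{branch} to the $2s_{k+1}$ largest elements of $J$. This gives a level $i\in J$ and a cube of height $i$, with halves $Q_0$ and $Q_1$, such that $X_e=X\cap Q_e$ has density at least $2^{-s_{k+1}-1}$ in $Q_e$ for $e=0,1$. The set $J'=J\cap[i-1]$ satisfies $|J'|\ge m_{k+1}-2s_0\ge qm_k$.

A \emph{pattern} is a pair $p=(P,\gamma)$, where $P\subset J'$, $|P|<2^K$ and $\gamma$ is a color. There are at most $q(M+1)^{2^K}\le 2^w$ patterns. A point $z$ \emph{accepts} $p$ if $g(z,i,j)=\gamma$ for all $j\in P$, and we write $Y[p]$ for the set of points of $Y$ that accept $p$. A set \emph{realizes} $p$ if it contains a $k$-tree $S$ with $\Delta(S)=P$.

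Suppose first that there are patterns $p_0=(P_0,\gamma_0)$ and $p_1=(P_1,\gamma_1)$ such that
\begin{equation}\label{match}
X_0[p_1]\text{ realizes }p_0\qquad\text{and}\qquad X_1[p_0]\text{ realizes }p_1.
\end{equation}
Let $S_0$ and $S_1$ be the corresponding $k$-trees. For distinct $x,y\in S_e$ and $z\in S_{1-e}$ we have $\chi(x,y,z)=g(z,i,\delta(x,y))=\gamma_e$. So $S_0\cup S_1$ is a $(k+1)$-tree with all its levels in $J$, as required. From now on we assume that (\ref{match}) holds for no pair of patterns.

Given $Y_0\subset X_0$ and $Y_1\subset X_1$, let $\mathcal P_e$ be the set of patterns that are realized by $Y_e$ and accepted by at least one point of $Y_{1-e}$. Neither $\mathcal P_0$ nor $\mathcal P_1$ can grow when $Y_0$ or $Y_1$ shrinks.

\begin{claim}\label{nonempty}
If $Y_e$ has density at least $2^{-s_k}$ in $Q_e$ for both values of $e$, then $\mathcal P_0$ and $\mathcal P_1$ are nonempty.
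\end{claim}

\begin{proof}
Take any $z\in Y_{1-e}$. For some color $\gamma$, the set $\{j\in J':g(z,i,j)=\gamma\}$ has at least $m_k$ elements. By the induction hypothesis, $Y_e$ contains a $k$-tree $S$ with $\Delta(S)$ inside this set. Then $(\Delta(S),\gamma)\in\mathcal P_e$.
\end{proof}

Starting from $Y_e=X_e$, we carry out $2w+1$ rounds, each with two steps. A round will shrink each $Y_e$ by a factor of at most $2^{w+1}$. The densities thus stay at least $2^{-s_{k+1}-\sigma}=2^{-s_k}$, and Claim \ref{nonempty} applies throughout. Let $y_e$ be the size of $Y_e$ at the start of the current round.

In the first step, as long as there are $e$ and $p$ with $0<|Y_e[p]|<2^{-w-1}y_e$, we delete $Y_e[p]$ from $Y_e$. Each pattern is used at most once for each $e$, so at least half of each $Y_e$ survives.

In the second step, consider the current sets $\mathcal P_0$ and $\mathcal P_1$. Since (\ref{match}) fails, for every $(p_0,p_1)\in\mathcal P_0\times\mathcal P_1$, either $Y_0[p_1]$ does not realize $p_0$, or $Y_1[p_0]$ does not realize $p_1$. By symmetry, we may suppose that the first alternative holds for at least half of these pairs. Then there is $p_1\in\mathcal P_1$ such that $Y_0[p_1]$ realizes at most half of the patterns in $\mathcal P_0$. The set $Y_0[p_1]$ is nonempty by the definition of $\mathcal P_1$, so after the first step it has at least $2^{-w-1}y_0$ points. We replace $Y_0$ by $Y_0[p_1]$ and end the round.

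The product $|\mathcal P_0||\mathcal P_1|$ is at most $2^{2w}$ at the start, and each round at least halves it. After $2w+1$ rounds it is zero, which contradicts Claim \ref{nonempty}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Since $M=q^{10K}$, we have $4\le w\le 12\cdot 2^KK\log q$ and hence $\sigma\le 3w^2$. Using $q,K\ge 3$, we get
$$m_K\le 2(K+1)\sigma q^K\le 1728\cdot K^3\cdot 4^K\cdot(\log q)^2\cdot q^K\le q^{3K}\cdot q^K\cdot q^{2K}\cdot q^K\cdot q^K\le M.$$
So Lemma \ref{trees}, applied with $X=\{0,1\}^M$ and $J=[M]$, gives a $K$-tree.

For a set $\pi$ of two colors and a set $S$ of points, let $t_\pi(S)$ be the largest size of a subset of $S$ all of whose triples have colors in $\pi$. Let $\Phi(S)$ be the product of $t_\pi(S)$ over all $\binom q2$ choices of $\pi$. We show by induction that $\Phi(S)\ge 2^k$ for every $k$-tree $S$. This is clear for $k=0$.

If $k\ge 1$ and $S$ has children $S_0$ and $S_1$, then some $\pi$ contains the colors of all triples of $S$ that meet both children. For this $\pi$ we have $t_\pi(S)\ge t_\pi(S_0)+t_\pi(S_1)$, so $t_\pi(S)\ge 2t_\pi(S_e)$ for some $e$. Every other factor of $\Phi(S)$ is at least the corresponding factor of $\Phi(S_e)$. Hence $\Phi(S)\ge 2\Phi(S_e)\ge 2^k$.

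For the $K$-tree $S$ found above, it follows that $t_\pi(S)\ge 2^{K/\binom q2}\ge n$ for some $\pi$.
\end{proof}

\end{document}
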